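\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}

\title[Vanishing viscosity up to the critical Reynolds number]{The vanishing viscosity limit with inflow and outflow up to the critical Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

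\begin{document}

\begin{abstract}
We consider the incompressible Navier--Stokes equations in a smooth bounded domain of $\R^3$ with oblique injection and suction. Mazzucato, Wang, and Wei justified the boundary layer expansion for a short time, during which the slip of the Euler flow along the outflow boundary is a small fraction of the suction speed. We show that, for compatible data, the expansion holds to every order and in the uniform norm for as long as the Euler flow is smooth and the ratio of slip to suction stays below the critical Reynolds number of the asymptotic suction profile. This is an absolute constant, whose numerically computed value is about $54\,370$. We also prove that the constant is finite, and that once the profile has a growing mode, forces bounded by any prescribed power of the viscosity destroy the error estimates. The main tool is a local estimate of the normal velocity, obtained by duality from the Orr--Sommerfeld equation, which applies to Leray--Hopf solutions near a curved wall.
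\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the range of validity of the boundary layer expansion for a slightly viscous incompressible fluid that enters and leaves a bounded domain through its walls.

At an impermeable no-slip wall it is not known whether solutions of the Navier--Stokes equations (NSE) approach those of the Euler equations (EE) as the viscosity $\eps$ tends to zero; see Kato's criterion \cite{Kato} and the survey \cite{MM}. Permeable walls are more tractable. The EE accept the full velocity as a datum at the inflow, and smooth solutions exist for a short time when the data are compatible \cite{AKM,GKM}. A layer then forms only at the outflow, where suction confines it to a width of order $\eps$.

Temam and Wang \cite{TW} justified this picture in a channel with normal injection and suction, and Gie, Hamouda, and Temam \cite{GHT} did so in curved domains. Lombardo and Sammartino \cite{LS} treated oblique data for the Oseen equations. The closest work to ours is that of Mazzucato, Wang, and Wei \cite{MWW}, who allow both a general domain and a general angle. They bound the errors of the expansions of orders zero and one by $C\eps$ and $C\eps^2$ in $L^\infty L^2$, and by $C\eps^{1/2}$ and $C\eps^{3/2}$ in $L^2H^1$, on a sufficiently short time interval. More recently, a steady expansion in the half-plane was justified under a strong suction hypothesis \cite{MWWWW}. For Leray--Hopf solutions and slip of arbitrary size, Yang, Martinez, Mazzucato, and Vasseur \cite{YMMV} estimate the dissipation and the distance to the Euler flow, but their bound on the distance does not vanish with $\eps$.

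The parameter behind the restrictions in \cite{MWW,MWWWW} is the ratio $R$ of the tangential slip to the suction speed, which is the local Reynolds number of the layer. Both proofs absorb the shear of the layer into the dissipation by Hardy's inequality. The time in \cite{MWW} is chosen so that $R$ is at most $e/8$ divided by the number of boundary charts, and the hypothesis of \cite{MWWWW} implies $R<2$. Yet the layer is locally the classical asymptotic suction profile, which according to Hocking's computations \cite{Hocking} is linearly stable up to $R\approx54\,370$; see also \cite{HR,DSW}.

For noncharacteristic layers of parabolic and compressible systems, smallness has been replaced by a spectral condition in \cite{GR,MZ,GMWZ}. In the incompressible setting, Miklav\v{c}i\v{c} \cite{Mik} related the nonlinear stability of the exact suction profile in a half-space to the Orr--Sommerfeld equation. Rousset \cite{Rousset} treated large Ekman layers under a spectral condition (see also \cite{GaR}), and Desjardins and Grenier \cite{DG} derived nonlinear from linear instability for several kinds of layers. As far as we know, these incompressible results all concern flat walls.

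Here we remove the smallness from \cite{MWW}. Theorem \ref{t:main} shows that the expansion is valid on every time interval on which the Euler flow is smooth and $R$ is below the critical Reynolds number $R_c$. It holds to all orders, in $L^\infty$ in space and time, and in $H^1$ uniformly in time. Theorem \ref{t:sharp} shows that the restriction is a real one. The profile does have growing modes at large Reynolds number, and when they occur anywhere on the outflow boundary the error estimates do not survive perturbations of the force of size $\eps^M$, however large $M$ is.

The only dangerous term in the energy inequality contains the normal velocity inside the layer. We split that component according to its tangential frequency on the scale $1/\eps$. Low frequencies are small by incompressibility and high frequencies by viscosity, so the spectral hypothesis is needed only in between. This division of labor is borrowed from \cite{Rousset}. For the intermediate frequencies we test the equation against localized solutions of the adjoint Orr--Sommerfeld problem. These test fields are divergence free and bounded in space. Consequently the pressure never appears, curvature is a small error, and weak solutions are admitted.

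Section \ref{s:prelim} fixes the setting and states the results. The correctors are built in Section \ref{s:Prandtl}. Section \ref{s:frozen} treats the layer with frozen coefficients, and Section \ref{s:Sobolev} proves Theorem \ref{t:main}. Section \ref{s:instab} is devoted to Theorem \ref{t:sharp}.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $L^pX$ for $L^p$ in time with values in $X$. The Leray projector is $\mathbb P$ and its range is $L^2_\sigma$. Smooth means $C^\infty$ up to the boundary, and a smooth function is \emph{flat} if it vanishes to infinite order at $t=0$. Constants $c,C$ do not depend on $\eps$. Unless otherwise stated, $o(1)$ refers to $\eps\to0$ and is uniform in the other variables.

\section{Formulation of the Problem and Preliminaries}\label{s:prelim}

\subsection{The viscous and inviscid problems}

Let $\Omega\subset\R^3$ be a smooth bounded connected domain with outer normal $n$. Its boundary $\Gamma$ is the union of two disjoint closed surfaces, the outflow $\Gamma_-$ and the inflow $\Gamma_+$. With
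\[
\cN(u,p)=\partial_tu-\eps\Delta u+u\cdot\nabla u+\nabla p,
\]
the viscous problem is
\begin{equation}\label{NS}
\cN(u^\eps,p^\eps)=f,\quad \dv u^\eps=0,\quad u^\eps|_{\Gamma_-}=\alpha,\quad u^\eps|_{\Gamma_+}=\beta,\quad u^\eps|_{t=0}=u_0.
\end{equation}
The data are smooth and independent of $\eps$, with $\alpha\cdot n>0$ and $\beta\cdot n<0$. Throughout, $(u^0,p^0)$ is a smooth solution on $[0,T]\times\overline\Omega$ of
\begin{equation}\label{EE}
\begin{cases}
\partial_tu^0+u^0\cdot\nabla u^0+\nabla p^0=f,\qquad \dv u^0=0,\\
u^0\cdot n|_{\Gamma_-}=\alpha\cdot n,\qquad u^0|_{\Gamma_+}=\beta,\qquad u^0|_{t=0}=u_0.
\end{cases}
\end{equation}
The time $T$ is not assumed to be small.

Let $\mathcal U$ be a smooth divergence-free extension of the boundary data. A \emph{Leray--Hopf solution} of \eqref{NS} is a weak solution such that $u^\eps-\mathcal U\in C_w([0,T];L^2_\sigma)\cap L^2H^1_0$ satisfies the energy inequality between time $0$ and every later time. Such solutions exist, and they coincide with a strong solution whenever there is one \cite{Temam}.

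We call the data \emph{compatible} if
\begin{equation}\label{C}
\text{for each $\eps\in(0,1]$, problem \eqref{NS} has a smooth solution on some interval $[0,T_\eps]$.}
\end{equation}
This is a condition at $t=0$ only. Short-time smooth solvability of both systems is also a standing assumption in \cite{MWW}.

\subsection{The suction profile and the main results}

On $[0,T]\times\Gamma_-$ define the suction speed, the slip, and the local Reynolds number by
\[
a=\alpha\cdot n\ge a_0>0,\qquad b=u^0-\alpha,\qquad R=|b|/a,
\]
and let $R_{\max}$ be the maximum of $R$. The field $b$ is tangent to $\Gamma_-$. Fix $(t_0,y_0)\in[0,T]\times\Gamma_-$ and an orthonormal frame with $e_3=-n(y_0)$, and write $X=(Y,Z)\in\R^2\times\R_+$. The \emph{frozen profile} is
\[
\bar u(Z)=\alpha+b\,(1-e^{-aZ}),\qquad\text{with $\alpha,a,b$ evaluated at $(t_0,y_0)$.}
\]
Its third component is $-a$. For a tangential wave vector $k\ne0$ put $\Delta_k=\partial_Z^2-|k|^2$, and define the Orr--Sommerfeld operator $\cO(\lambda,k):H^2_0(\R_+)\to H^{-2}(\R_+)$ by
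\begin{equation}\label{OS}
\cO(\lambda,k)\phi=-(\lambda+ik\cdot\bar u-a\partial_Z-\Delta_k)\Delta_k\phi+i(k\cdot\bar u'')\phi .
\end{equation}
We call $\lambda$ an \emph{eigenvalue} if this operator has a nontrivial kernel.

Replace $Z$, $|k|$, and $\lambda$ by $aZ$, $|k|/a$, and $(\lambda+ik\cdot\alpha)/a^2$, and take complex conjugates if $k\cdot b<0$. The eigenvalue problem becomes
\begin{equation}\label{OSn}
\big(\lambda+ikr(1-e^{-Z})-\partial_Z-\Delta_k\big)\Delta_k\phi+ikr\,e^{-Z}\phi=0,\qquad\phi\in H^2_0(\R_+),
\end{equation}
where now $k>0$. In the original variables $r=|k\cdot b|/(a|k|)$, which takes every value in $[0,R]$ as the wave vector turns. This is Squire's reduction \cite{DR}. Define two absolute constants:
\begin{align*}
R_c&=\inf\{r\ge0:\ \text{\eqref{OSn} has an eigenvalue with $\re\lambda\ge0$ for some $k>0$}\},\\
R_c^+&=\inf\{r\ge0:\ \text{\eqref{OSn} has an eigenvalue with $\re\lambda>0$ for some $k>0$}\}.
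\end{align*}
For $\gamma\ge0$ we shall use the condition
\begin{equation}\label{S}
\text{no frozen profile has an eigenvalue with $\re\lambda\ge\gamma$, for any $k\neq0$.}
\end{equation}
If $R_{\max}<R_c$, then \eqref{S} holds with $\gamma=0$.

In Section \ref{s:Prandtl} we construct interior terms $u^j$ and layer correctors $\varphi^j$, and set
\[
u^a_N=\sum_{j=0}^N\eps^j(u^j+\varphi^j).
\]

\begin{Theorem}\label{t:main}
Let $N\ge0$. There are $c,C,\eps_0>0$ such that the following statements hold for $\eps<\eps_0$.
\begin{enumerate}
\item[(i)] If the data are compatible and $R_{\max}<R_c$, then the Leray--Hopf solution of \eqref{NS} is unique and smooth on $[0,T]$, and
\begin{equation}\label{main1}
\|u^\eps-u^a_N\|_{L^\infty L^\infty}+\eps^{1/2}\|u^\eps-u^a_N\|_{L^\infty H^1}\le C\eps^{N+1}.
\end{equation}
\item[(ii)] Under the same hypotheses, replace $u_0,f$ in \eqref{NS} by $u^\eps_0\in u_0+L^2_\sigma$ and $f^\eps$ such that
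\[
d:=\|u_0^\eps-u_0\|_2+\|f^\eps-f\|_{L^1L^2}\le c\,\eps^{3/2}.
\]
Then every Leray--Hopf solution of the perturbed problem satisfies
\begin{equation}\label{main2}
\|u^\eps-u^a_N\|_{L^\infty L^2}+\eps^{1/2}\|u^\eps-u^a_N\|_{L^2H^1}\le C(\eps^{N+1}+d).
\end{equation}
\item[(iii)] If $R_{\max}<2$, then without any compatibility assumption every Leray--Hopf solution of \eqref{NS} satisfies
\[
\|u^\eps-u^a_0\|_{L^\infty L^2}+\eps^{1/2}\|u^\eps-u^a_0\|_{L^2H^1}\le C\eps^{1/2}.
\]
The right side can be replaced by $C\eps$ if $b|_{t=0}=0$.
\end{enumerate}
\end{Theorem}

The rates of \cite[Theorem 2.1]{MWW} follow from \eqref{main1} with $N=0,1$. Compatible data have $R=0$ at $t=0$, so \eqref{main1} holds until $R$ first reaches $R_c$ or the Euler flow ceases to be smooth. Part (iii) is elementary, and its constant $2$ already appears in the steady problem \cite{MWWWW}. We include it to cover data for which only $b|_{t=0}=0$, or not even that, is known.

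\begin{Theorem}\label{t:sharp}
One has $2\sqrt2\le R_c\le R_c^+<\infty$. Suppose that the data are compatible and $R_{\max}>R_c^+$. For every integer $M\ge1$ and every $\sigma\in(0,1/2)$ there are $t_0\in(0,T]$, $c>0$, and smooth forces $f^\eps$ with
\[
\|f^\eps-f\|_{C^M([0,T]\times\overline\Omega)}=o(\eps^M)
\]
that have the following property. For each $N\ge1$ and all small $\eps$, every Leray--Hopf solution of \eqref{NS} with force $f^\eps$ satisfies
\[
\|(u^\eps-u^a_N)(t_0)\|_2\ge c\,\eps^{3/2},\qquad\|(u^\eps-u^a_0)(t_0)\|_\infty\ge c\,\eps^{\sigma}.
\]
\end{Theorem}

\begin{Remark}
Thus Theorem \ref{t:main}(ii) is true for $R_{\max}<R_c$ and false for $R_{\max}>R_c^+$ when $N\geq1$. The two thresholds can differ only if neutral modes appear strictly before growing ones. The computations in \cite{Hocking} indicate $R_c=R_c^+\approx54\,370$. We do not prove this, and no numerical information is used below. Theorem \ref{t:sharp} does not rule out convergence to $u^0$ in $L^2$, and that question remains open above the threshold.
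\end{Remark}

\begin{Remark}
Both regimes occur. In the shell $1<|x|<2$ take $f=0$ and $u^0=-x/|x|^3$. Put $\beta=u^0$ on the outer sphere and $\alpha=u^0+\varpi(t)\,e_3\times x$ on the inner one, where $\varpi$ is smooth and vanishes near $t=0$. The data are compatible because $u^0$ solves \eqref{NS} for small times. Here $T$ is arbitrary and $R_{\max}=\max|\varpi|$.
\end{Remark}

\subsection{Boundary normal coordinates}\label{coord}

Let $z=\operatorname{dist}(x,\Gamma_-)$. In a collar $\{z<z_0\}$ that stays away from $\Gamma_+$, let $y\in\Gamma_-$ be the point nearest to $x$ and let $\nu=\nabla z=-n(y)$. Fix a smooth cutoff $0\le\chi_0(z)\le1$, supported in the collar and equal to $1$ near $z=0$. We use Hardy's inequality in the form $\|w/z\|_2\le C\|\nabla w\|_2$ for $w\in H^1_0(\Omega)$.

Near $y_0\in\Gamma_-$, write the surface as a graph $y(\xi')$ over its tangent plane and put $\Phi(\xi)=y(\xi')-\xi_3n(y(\xi'))$. Then $\xi_3=z$, and $D\Phi(0)=I$ in the frame chosen above. The derivatives of $\Phi$ are bounded uniformly in $y_0$. We transport a vector field $v$ to the half-space by the rescaled Piola transform
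\begin{equation}\label{Piola}
V(X)=\big(\det D\Phi\,(D\Phi)^{-1}\big)(\eps X)\;v(\Phi(\eps X)).
\end{equation}
This transform and its inverse preserve zero divergence and zero boundary values, and $V_3=(\det D\Phi)\,v\cdot\nu$. On $|X|\le L$ with $\eps L$ small, the matrices involved are $I+O(\eps L)$ and their $X$-derivatives are $O(\eps)$.

\section{The Prandtl Equations and Correctors of All Orders}\label{s:Prandtl}

\subsection{The leading corrector}

Let $\mathcal B$ be the space of finite sums of terms $h(t,y)Z^le^{-ma(t,y)Z}$, where $l\ge0$ and $m\ge1$ are integers and $h$ is smooth, with values in $\R$ or $\R^3$. For $\theta\in\mathcal B$ put
\[
[\theta](t,x)=\chi_0(z)\,\theta(t,y,z/\eps).
\]
We say that a family of functions has the expansion $\sum_j\eps^j(F_j+[M_j])$, with $F_j$ smooth and $M_j\in\mathcal B$ independent of $\eps$, if sufficiently long partial sums approximate it in any given $C^m$ norm to any given power of $\eps$. We call $F_j$ the outer and $M_j$ the inner coefficient of order $j$. Sums, products, and derivatives of such families again have expansions: one applies Taylor's formula in $z=\eps Z$ to each smooth factor of an inner term, and notes that the errors due to $\chi_0$ are exponentially small. To leading order, $\nabla$ acts on an inner term as $\eps^{-1}\nu\,\partial_Z$ and $\Delta$ acts as $\eps^{-2}\partial_Z^2$.

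For $\theta\in\mathcal B$ with $\theta\cdot\nu=0$ define
\[
\mathcal C\theta=\eps\curl\Big(\chi_0(z)\Big(\int_0^{z/\eps}\theta(t,y,Z)\,dZ\Big)\times\nu\Big).
\]
This is a coordinate-free form of the vector potential construction in \cite{MWW}. The field $\mathcal C\theta$ is divergence free and vanishes near $\Gamma_+$. Since $\nu\times(\theta\times\nu)=\theta$, its expansion is $[\theta]$ plus terms of order at least one. Since the potential vanishes at $z=0$, its trace on $\Gamma_-$ is exactly $\theta|_{Z=0}$.

Set
\[
\theta^0=-b\,e^{-aZ},\qquad\varphi^0=\mathcal C\theta^0.
\]
Then $u^a_0=u^0+\varphi^0$ takes the boundary values in \eqref{NS}. The residual $\cN(u^a_0,p^0)-f$ has no outer term of order $0$, by \eqref{EE}. Its inner coefficient of order $-1$ is the Prandtl expression $-\partial_Z^2\theta^0-a\partial_Z\theta^0$, which vanishes. Hence
\begin{equation}\label{res0}
|\cN(u^a_0,p^0)-f|\le C\eps+Ce^{-a_0z/(2\eps)}.
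\end{equation}

\subsection{The linearized Euler equations}

The interior terms of higher order require smooth solvability, on all of $[0,T]$, for the operator
\[
\mathcal Lv=\partial_tv+u^0\cdot\nabla v+v\cdot\nabla u^0.
\]
The idea of recovering the inflow condition from a Neumann problem for the pressure comes from \cite{AKM}; see also \cite{GKM}.

\begin{Lemma}\label{l:LE}
For every flat $g$ there is a flat pair $(v,p)$ on $[0,T]\times\overline\Omega$ such that
\[
\mathcal Lv+\nabla p=g,\qquad\dv v=0,\qquad v\cdot n|_{\Gamma_-}=0,\qquad v|_{\Gamma_+}=0.
\]
\end{Lemma}

\begin{proof}
Write $u=u^0$ and $u_n=u\cdot n$. If $v$ is divergence free and tangent to $\Gamma$, then $u\cdot\nabla v-v\cdot\nabla u=\curl(v\times u)$ is divergence free and has normal trace $-\dv_\Gamma(u_nv)$. If moreover $\mathcal Lv+\nabla p=g$, it follows that
\begin{equation}\label{Neu}
\Delta p=\dv h,\qquad\partial_np=h\cdot n+\dv_\Gamma(u_nv)\ \text{ on }\Gamma,\qquad h=g-2v\cdot\nabla u.
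\end{equation}

Let $\mathcal Tm=\partial_tm+u\cdot\nabla m+\sum_jm_j\nabla u_j$. Then $\mathcal T\nabla\pi=\nabla(\partial_t\pi+u\cdot\nabla\pi)$, and $\mathcal L=\mathcal T+\mathcal K$ for a smooth matrix $\mathcal K$. Given a flat field $m$, write $v=\mathbb Pm=m-\nabla\pi$ with $\pi$ of mean zero. Let $q$ be the mean-zero solution of \eqref{Neu} with the term $\dv_\Gamma(u_nv)$ dropped on $\Gamma_+$. Fix a cutoff $\zeta(x)$ equal to $1$ near $\Gamma_+$ and to $0$ near $\Gamma_-$. We look for a fixed point of the affine map $m\mapsto\widehat m$ defined by
\begin{equation}\label{iter}
\mathcal T\widehat m=s:=g-\mathcal Kv-\nabla(\zeta q),\qquad\widehat m|_{\Gamma_+}=0,\qquad\widehat m|_{t=0}=0.
\end{equation}
Since $u$ is transversal to $\Gamma$ and $s$ is flat, the method of characteristics gives a flat solution $\widehat m$.

For $j\geq1$ let $\|m\|_{(j)}^2$ be the sum of $\int_0^Te^{-2\mu t}\|\partial m\|_2^2\,dt$ over all space-time derivatives $\partial$ of order at most $j$. Define $|m|_{j,\pm}$ in the same way with $L^2(\Gamma_\pm)$. Differentiating \eqref{iter} and integrating by parts gives
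\[
\mu\|\widehat m\|_{(j)}^2+c|\widehat m|_{j,-}^2\le C\big(\|\widehat m\|_{(j)}^2+\|s\|_{(j)}\|\widehat m\|_{(j)}+|\widehat m|_{j,+}^2\big),
\]
with constants independent of $\mu$. On $\Gamma_+$ the equation expresses the derivatives of $\widehat m$ of order at most $j$ through those of $s$ of order at most $j-1$. The trace inequality, and the bound $\mu\|s\|_{(j-1)}\le\|s\|_{(j)}$ for flat $s$, then give
\[
|\widehat m|_{j,+}^2\le C\|s\|_{(j)}\|s\|_{(j-1)}\le C\mu^{-1}\|s\|_{(j)}^2.
\]
For large $\mu$ we conclude that
\begin{equation}\label{transp}
\|\widehat m\|_{(j)}^2+|\widehat m|_{j,-}^2\le C\mu^{-1}\|s\|_{(j)}^2.
\end{equation}

Next write $q=q_1+q_2$, where $\nabla q_1=(I-\mathbb P)h$ and $q_2$ is harmonic, with Neumann data $\dv_\Gamma(u_nv)$ on $\Gamma_-$ and $0$ on $\Gamma_+$. Duality with the $H^2$ estimate for the Neumann problem gives
\[
\|q_2\|_2\le C\|v\|_{H^{-1/2}(\Gamma_-)}\le C\big(\|m\|_{L^2(\Gamma_-)}+\|m\|_2\big),
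\]
because the tangential part of $v$ is that of $m$ minus $\nabla_\Gamma\pi$. By local elliptic regularity, the same quantity bounds every Sobolev norm of $\zeta q_2$. Applying these facts to the time derivatives as well, we obtain
\[
\|s\|_{(j)}\le C\big(\|g\|_{(j)}+\|m\|_{(j)}+|m|_{j,-}\big).
\]
By \eqref{transp}, for each $j$ the map is a contraction when $\mu$ is large. The iterates starting from $0$ do not depend on $j$ or $\mu$, so they converge in $C^\infty$ to a flat fixed point $m$.

For this $m$ we have $\mathcal Lv+\nabla p=g$ with $p=\zeta q+\partial_t\pi+u\cdot\nabla\pi$. It remains to show that $v=0$ on $\Gamma_+$. There $m=0$, so $\partial_n\pi=0$ and $v=-\nabla_\Gamma\pi$. By \eqref{Neu}, the function $\psi=p-q$ is harmonic, with $\partial_n\psi=0$ on $\Gamma_-$. On $\Gamma_+$ it satisfies
\[
\partial_n\psi=-\dv_\Gamma(u_n\nabla_\Gamma\pi),\qquad \psi=\partial_t\pi+u\cdot\nabla_\Gamma\pi.
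\]
Since $u_n<0$ on $\Gamma_+$, integration by parts on this closed surface yields
\[
0\le\|\nabla\psi\|_2^2=\int_{\Gamma_+}u_n\nabla_\Gamma\pi\cdot\nabla_\Gamma\psi\le-\frac12\frac d{dt}\int_{\Gamma_+}|u_n||\nabla_\Gamma\pi|^2+C\int_{\Gamma_+}|\nabla_\Gamma\pi|^2.
\]
Gr\"onwall's lemma gives $\nabla_\Gamma\pi=0$ on $\Gamma_+$.
\end{proof}

\subsection{Higher-order correctors}

\begin{Proposition}\label{p:exp}
Let the data be compatible. There are smooth $u^j,p^j$ and profiles $\theta^j,q^j\in\mathcal B$, $j\ge1$, independent of $\eps$ and with $\theta^j\cdot\nu=0$, that have the following properties. Put $\varphi^j=\mathcal C\theta^j$, $q^0=0$, and $p^a_N=\sum_{j\le N}\eps^j(p^j+[q^j])$. Then for each $N$ the field $u^a_N$ is divergence free and takes the initial and boundary values in \eqref{NS}, and for each $m\geq0$
\begin{equation}\label{resN}
\|\cN(u^a_N,p^a_N)-f\|_{C^m([0,T]\times\overline\Omega)}\le C\eps^{N-m}.
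\end{equation}
\end{Proposition}

\begin{proof}
Consider the smooth solutions in \eqref{C}. The fields $\partial_t^mu^\eps(0)$ and $\partial_t^m\nabla p^\eps(0)$ are determined recursively by the equation, the normal boundary data, and the Helmholtz decomposition. They are therefore polynomials in $\eps$, and their constant terms are the corresponding derivatives of the Euler solution. The trace of $\partial_t^mu^\eps(0)$ on $\Gamma$ does not depend on $\eps$. Hence $b$ is flat, and for $j\ge1$ the coefficient $U_{m,j}$ of $\eps^j$ in $\partial_t^mu^\eps(0)$ is divergence free and vanishes on $\Gamma$. Also $U_{0,j}=0$.

Borel's construction, applied to $\sum_mU_{m,j}t^m/m!$ and to the pressures, gives smooth $u_*^j,p_*^j$ with these Taylor series at $t=0$, such that $u^j_*$ is divergence free and vanishes on $\Gamma$. Put $(u_*^0,p_*^0)=(u^0,p^0)$. Then every coefficient of the formal power series
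\begin{equation}\label{formal}
\cN\Big(\sum_j\eps^ju_*^j,\sum_j\eps^jp_*^j\Big)-f
\end{equation}
is flat.

Assume inductively that $u^j-u^j_*$, $p^j-p^j_*$, $\theta^j$, and $q^j$ are flat for $j\le N$, and that the residual of $(u^a_N,p^a_N)$ has no outer terms of order $\le N$ and no inner terms of order $\le N-1$. This is true for $N=0$. Let $F$ be the outer coefficient of order $N+1$ and $M$ the inner coefficient of order $N$. Then $M$ is flat, since each of its terms contains a profile or a derivative of one.

Add $\eps^{N+1}(v+\mathcal C\theta)$ to the velocity and $\eps^{N+1}(p+[q])$ to the pressure, where $v\cdot\nu=0$ on $\Gamma_-$ and $\theta\cdot\nu=0$. The coefficients of lower order are unchanged, while $F$ and $M$ become
\[
F+\mathcal Lv+\nabla p\qquad\text{and}\qquad M-\partial_Z^2\theta-a\partial_Z\theta+\nu\,\partial_Zq.
\]
Here we used $(u^0|_{\Gamma_-}+\theta^0)\cdot\nu=-a$, and the fact that the term $((v|_{\Gamma_-}+\theta)\cdot\nu)\,\partial_Z\theta^0$ is zero.

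The function $F+\mathcal Lu_*^{N+1}+\nabla p_*^{N+1}$ differs from the coefficient of $\eps^{N+1}$ in \eqref{formal} by a flat function, so it is flat. By Lemma \ref{l:LE} we can add flat terms to $(u_*^{N+1},p_*^{N+1})$ and obtain $(v,p)=(u^{N+1},p^{N+1})$ with $F+\mathcal Lv+\nabla p=0$. The trace of $u^{N+1}$ is zero on $\Gamma_+$, and is flat and tangential on $\Gamma_-$. With $M_\tau=M-(M\cdot\nu)\nu$, set
\begin{align*}
q^{N+1}&=\int_Z^\infty M\cdot\nu\,dZ',\\
\theta^{N+1}&=-u^{N+1}|_{\Gamma_-}e^{-aZ}-\int_0^Ze^{-a(Z-Z')}\int_{Z'}^\infty M_\tau\,dZ''\,dZ'.
\end{align*}
These are flat elements of $\mathcal B$. They cancel the inner coefficient and restore the boundary condition on $\Gamma_-$. This completes the induction, and \eqref{resN} follows.
\end{proof}

\section{Estimates for the Frozen Layer}\label{s:frozen}

In this section \eqref{S} holds for a fixed $\gamma\ge0$, and $S$ denotes the fast time $t/\eps$. All constants are uniform in the point $(t_0,y_0)$ at which the profile $\bar u$ is frozen. Put
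\[
\mathcal D=\partial_S-\gamma+\bar u\cdot\nabla+\Delta,\qquad B(\psi,\phi)=\iint\big(\Delta\psi\,\mathcal D\phi-\psi\,\bar u''\cdot\nabla\phi\big)\,dX\,dS,
\]
where the integral is over $\R\times\R^3_+$. For $\phi\in L^2(\R;H^2_0(\R^3_+))$ let
\[
\|\phi\|_{\mathcal X}=\|\phi\|_{L^2H^2}+\|\partial_S\phi\|_{L^2H^1}.
\]

\subsection{The adjoint Orr--Sommerfeld problem}

\begin{Lemma}\label{l:adj}
Let $0<\kappa<1$. Suppose that $g\in L^2(\R\times\R^3_+)$ vanishes for $S>S_1$, and that its Fourier transform in $Y$ is supported in $\kappa\le|k|\le\kappa^{-1}$. Then there is $\phi\in L^2H^2_0$, vanishing for $S>S_1$, such that
\[
B(\psi,\phi)=\iint\psi g\quad\text{for all }\psi\in L^2H^2_0,\qquad\|\nabla_Y^m\phi\|_{\mathcal X}\le C_{\kappa,m}\|g\|_{L^2}\quad(m\ge0).
\]
\end{Lemma}

\begin{proof}
Let $\re\lambda\ge\gamma$ and $\kappa\le|k|\le\kappa^{-1}$, and write $\|\nabla_k\phi\|^2=\|\phi'\|^2+|k|^2\|\phi\|^2$, with norms in $L^2(\R_+)$. If $\bar u$ is replaced by its limit at infinity, the real part of $\langle\cO\phi,\bar\phi\rangle$ is $\re\lambda\,\|\nabla_k\phi\|^2+\|\Delta_k\phi\|^2$, which is coercive on $H^2_0$. The rest of $\cO$ has lower order and decaying coefficients, so it is compact. Thus $\cO(\lambda,k)$ is Fredholm of index zero, and by \eqref{S} it is invertible. So is its transpose $\cO^t(\lambda,k)$. The inverse is holomorphic in $\lambda$ and norm continuous in $(\lambda,k,a,\alpha,b)$, and hence bounded when $\lambda$ stays bounded.

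If $\cO^t\phi=h\in L^2$, pairing with $\bar\phi$ gives
\[
\big|\lambda\|\nabla_k\phi\|^2+\|\Delta_k\phi\|^2\big|\le C_\kappa\|\phi\|_{H^1}\|\phi\|_{H^2}+\|h\|\,\|\phi\|.
\]
Since $\re\lambda\ge0$, the left side is at least $2^{-1/2}(|\lambda|\|\nabla_k\phi\|^2+\|\Delta_k\phi\|^2)$. For large $|\lambda|$ the first term on the right can be absorbed. Combining the two ranges of $\lambda$, we get
\begin{equation}\label{resolvent}
\|\phi\|_{H^2}+|\lambda|\,\|\phi\|_{H^1}\le C_\kappa\|h\|.
\end{equation}

The equation to be solved is $\Delta\mathcal D\phi-\bar u''\cdot\nabla\phi=g$. Take the Fourier transform in $Y$ and the Laplace transform in $S_1-S$, with dual variable $\mu$, $\re\mu\ge0$. The equation becomes $\cO^t(\gamma+\mu,-k)\widehat\phi=\widehat g$. The lemma now follows from \eqref{resolvent} and the theorems of Plancherel and Paley--Wiener.
\end{proof}

\subsection{A local bound on the normal velocity}

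Given $S_0\in\R$, $S_1>0$, and $L\ge1$, let
\[
\mathsf B_L=\{|S-S_0|<L,\ |Y|<L,\ 0\le Z<L\},\qquad Q_L=\mathsf B_L\cap\{0<S<S_1\}.
\]
A \emph{test field} is a divergence-free field $\Psi$, compactly supported in $\mathsf B_{2L}$ and vanishing for $Z=0$ and for $S\ge S_1$, such that
\[
\|\Psi\|_*:=\|\partial_S\Psi\|_{L^2L^2}+\|\Psi\|_{L^2H^1}+\|\Psi\|_{L^2L^\infty}<\infty.
\]
Note that $\|\Psi\|_{L^\infty L^2}\le C\|\Psi\|_*$. The weak form of the frozen linearized equation is
\[
\Lambda(W,\Psi)=\iint_{Q_{2L}}\Big(-W\cdot\partial_S\Psi+\gamma W\cdot\Psi+(\nabla W-W\otimes\bar u-\bar u\otimes W):\nabla\Psi\Big).
\]

\begin{Lemma}\label{l:local}
For every $\eta>0$ and $H\ge1$ there are $L\ge H$ and $C_\eta$, independent of $S_0$ and $S_1$, with the following property. If $W,\nabla W\in L^2(Q_{2L})$, $\dv W=0$, and $W=0$ on $Z=0$, then
\begin{equation}\label{local}
\|W_3\|_{L^2(Q_L\cap\{Z<H\})}\le\eta\|\nabla W\|_{L^2(Q_{2L})}+C_\eta\sup_{\|\Psi\|_*\le1}|\Lambda(W,\Psi)|.
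\end{equation}
\end{Lemma}

\begin{proof}
Write $D=\|\nabla W\|_{L^2(Q_{2L})}$ and extend $W$ by zero to $S\notin(0,S_1)$. Poincar\'e's inequality in $Z$ gives
\begin{equation}\label{Poin}
\|W\|_{L^2(Q_{2L}\cap\{Z<h\})}\le hD\qquad(h>0).
\end{equation}
Let $\chi$ be a cutoff, compactly supported in $\mathsf B_{2L}$ and equal to $1$ on $\mathsf B_L$, whose derivatives of order $j$ are $O(L^{-j})$. Put $\psi=\chi W_3$. Mollification in $Y$ can be moved from $W$ to $\Psi$ in $\Lambda$, and it does not increase $\|\Psi\|_*$. We may therefore assume that $W$ is smooth in $Y$ near the support of $\chi$. Then $\partial_ZW_3=-\dv_Y(W_1,W_2)$ shows that $\psi\in L^2H^2_0$.

Decompose $\psi=\psi_{\rm lo}+g+\psi_{\rm hi}$ according to the tangential frequencies $|k|<\kappa$, $\kappa\le|k|\le\kappa^{-1}$, and $|k|>\kappa^{-1}$. We have $\|\psi_{\rm hi}\|_{L^2}\le\kappa\|\nabla_Y\psi\|_{L^2}\le C\kappa D$. Since $\partial_Z\psi=-\dv_Y(\chi W_1,\chi W_2)+\nabla\chi\cdot W$, it follows from \eqref{Poin} that
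\[
\|\psi_{\rm lo}\|_{L^2(Z<H)}\le H\|\partial_Z\psi_{\rm lo}\|_{L^2(Z<H)}\le H^2(\kappa+CL^{-1})D.
\]

For the middle part take $\phi$ from Lemma \ref{l:adj}, so that $\|g\|_{L^2}^2=B(\chi W_3,\phi)$. Moving the cutoff onto $\phi$ produces
\[
B(W_3,\chi\phi)-B(\chi W_3,\phi)=\iint\Big(\Delta W_3\,[\mathcal D,\chi]\phi-\big([\Delta,\chi]W_3\big)\mathcal D\phi-W_3\,\phi\;\bar u''\cdot\nabla\chi\Big).
\]
The function $[\mathcal D,\chi]\phi=(\partial_S\chi+\bar u\cdot\nabla\chi+\Delta\chi)\phi+2\nabla\chi\cdot\nabla\phi$ lies in $L^2H^1_0$, with norm at most $CL^{-1}\|\phi\|_{\mathcal X}$, so we integrate by parts once in the first term. In the second term, $\|[\Delta,\chi]W_3\|_{L^2}\le CL^{-1}D$ by \eqref{Poin}. In the third, $\|e^{-aZ}W_3\|_{L^2(Q_{2L})}\le CD$. Hence
\begin{equation}\label{comm}
\|g\|_{L^2}^2\le|B(W_3,\chi\phi)|+C_\kappa L^{-1}D\|g\|_{L^2}.
\end{equation}

Put $\vartheta=\chi\phi$ and
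\[
\Psi=\curl\curl(\vartheta e_3)=(\nabla_Y\partial_Z\vartheta,\,-\Delta_Y\vartheta).
\]
This is a test field. Lemma \ref{l:adj} and the embedding $H^1_Z(H^2_Y)\subset L^\infty$ give $\|\Psi\|_*\le C_\kappa\|g\|_{L^2}$. We claim that
\[
\Lambda(W,\Psi)=B(W_3,\vartheta).
\]
By density it suffices to check this for smooth $\vartheta$ supported in $Z>0$. For any field $J$ one has $\int J\cdot\Psi=\int\vartheta\,(\partial_Z\dv J-\Delta J_3)$ in the sense of distributions. For $J=(\partial_S+\gamma-\Delta)W$, the bracket is $-(\partial_S+\gamma-\Delta)\Delta W_3$. For $J=\bar u\cdot\nabla W+W_3\bar u'$ we have $\dv J=2\bar u'\cdot\nabla W_3$, and the bracket is $\bar u''\cdot\nabla W_3-\bar u\cdot\nabla\Delta W_3$. Adding the two and integrating by parts proves the claim.

Now \eqref{comm} gives $\|g\|_{L^2}\le C_\kappa\sup_{\|\Psi\|_*\le1}|\Lambda(W,\Psi)|+C_\kappa L^{-1}D$. Choosing first $\kappa$ small and then $L$ large, we obtain \eqref{local}.
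\end{proof}

\section{Sobolev Estimates}\label{s:Sobolev}

\subsection{Stability of approximate solutions}

Fix $t_1\in(0,T]$. In this subsection all time integrals are taken within $[0,t_1]$. A family $u^a$ of smooth divergence-free fields is \emph{admissible} if it takes the boundary values in \eqref{NS} and $\rho=u^a-u^0-[\theta^0]$ satisfies
\begin{equation}\label{adm}
|\rho|\le o(1),\qquad|\nabla\rho|\le C+o(1)\,\eps z^{-2}.
\end{equation}
Each $u^a_N$ is admissible, since in that case $\rho=O(\eps)$ and $\nabla\rho=O(1)$.

Let $u^\eps$ be a Leray--Hopf solution with data $u^\eps_0$ and $f^\eps$, let $w=u^\eps-u^a$, and suppose that
\[
f^\eps-\cN(u^a,p^a)=F+\dv G
\]
for some smooth $p^a$. A tilde will denote multiplication by $e^{-\gamma t/\eps}$. Put
\[
E=\|w(0)\|_2+\|\widetilde F\|_{L^1L^2}+\eps^{-1/2}\|\widetilde G\|_{L^2L^2}.
\]

\begin{Proposition}\label{p:stab}
Let $u^a$ be admissible and $\gamma\ge0$. There are $c_*,C,\eps_0>0$ such that, for $\eps<\eps_0$,
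\begin{equation}\label{stab}
\sup_{0\le t\le t_1}\|\widetilde w(t)\|_2+\eps^{1/2}\|\nabla\widetilde w\|_{L^2L^2}\le CE
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $\gamma=0$ and $R_{\max}<2$;
\item[(b)] condition \eqref{S} holds and $E\le c_*\eps^{3/2}e^{-\gamma t_1/\eps}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Step 1: the energy inequality.} The difference $w\in L^2H^1_0$ is a weak solution of
\begin{equation}\label{rem}
\partial_tw-\eps\Delta w+u^a\cdot\nabla w+w\cdot\nabla u^a+w\cdot\nabla w+\nabla\pi=F+\dv G,\qquad\dv w=0.
\end{equation}
Combining the energy inequality for $u^\eps-\mathcal U$ with the weak formulation tested against $u^a-\mathcal U$ gives, as usual, $\frac12\|w(t)\|_2^2\le\mathcal Y(t)$, where
\[
\mathcal Y(t)=\frac12\|w(0)\|_2^2+\int_0^t\!\!\int_\Omega\Big(-\eps|\nabla w|^2-(w\cdot\nabla u^a)\cdot w+F\cdot w-G:\nabla w\Big).
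\]
The function $\mathcal Y$ is nonnegative and absolutely continuous. Hence $\mathcal E=e^{-2\gamma t/\eps}\mathcal Y$ satisfies $\mathcal E'\le e^{-2\gamma t/\eps}\mathcal Y'$.

Let $w_\tau=w-(w\cdot\nu)\nu$ in the collar, and set
\[
D(t)^2=\int_0^t\|\nabla\widetilde w\|_2^2,\qquad I(t)=\frac1\eps\int_0^t\!\!\int_{z<z_0}a|b|e^{-az/\eps}\,|\widetilde w\cdot\nu|\,|\widetilde w_\tau|.
\]
Apart from the normal derivative of its exponential factor, the gradient of $[\theta^0]$ is bounded. So \eqref{adm} and Hardy's inequality give
\begin{equation}\label{energy}
\mathcal E(t)+(1-o(1))\eps D(t)^2\le\tfrac12E^2+I(t)+C\int_0^t\mathcal E+E\sup_{[0,t]}(2\mathcal E)^{1/2}+E\eps^{1/2}D(t).
\end{equation}
Suppose that on some interval $[0,t_*]$ we have
\begin{equation}\label{goal}
I(t)\le\delta_0\,\eps D(t)^2+CE^2
\end{equation}
with a fixed $\delta_0<1$. Then Young's inequality and Gr\"onwall's lemma give
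\begin{equation}\label{concl}
\sup_{[0,t_*]}\mathcal E+\eps D(t_*)^2\le CE^2.
\end{equation}

\emph{Step 2: case \textup{(a)}.} By Hardy's inequality, the region $z>\sqrt\eps$ contributes $o(1)\eps D^2$ to $I$. In $z<\sqrt\eps$ the volume element is $(1+o(1))\,dy\,dz$. There we use
\[
|w\cdot\nu||w_\tau|\le\tfrac12|w|^2\le\tfrac z2\int_0^{\sqrt\eps}|\partial_zw|^2\,dz',\qquad\int_0^\infty ze^{-az/\eps}\,dz=\frac{\eps^2}{a^2}.
\]
Thus $I\le(\frac12R_{\max}+o(1))\eps D^2$, and \eqref{goal} holds on $[0,t_1]$.

\emph{Step 3: case \textup{(b)}.} Let $c_1>c_*$ be a small constant, chosen below. Let $t_*\le t_1$ be the largest time such that $2\mathcal Y\le c_1^2\eps^3$ on $[0,t_*]$, and fix $t\in(0,t_*]$. Splitting $I$ at $z=H\eps$ and using Hardy's inequality, we get
\begin{equation}\label{split}
I(t)\le C_1\Big(\sup_{Z\ge H}Z^2e^{-a_0Z}\Big)\eps D(t)^2+C_1\|\widetilde w\cdot\nu\|_{L^2((0,t)\times\{z<H\eps\})}\,D(t),
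\end{equation}
with $C_1$ independent of $H$. Fix $H$ so that the first term is at most $\frac14\eps D(t)^2$. Given $\eta>0$, take $L$ and $C_\eta$ from Lemma \ref{l:local}.

Put $S_1=t/\eps$. For $S_0\in[0,S_1]$ and $y_0\in\Gamma_-$, freeze the profile at $(\eps S_0,y_0)$, and let $W(S,\cdot)$ be the transform \eqref{Piola} of $\widetilde w(\eps S,\cdot)$. Let $\cQ$ and $\cQ'$ be the images of $Q_{2L}$ and $Q_L\cap\{Z<H\}$ in the variables $(t,x)$. Since $L$ is fixed, we have, using \eqref{Poin} for the second relation,
\begin{align*}
\|W_3\|_{L^2(Q_L\cap\{Z<H\})}&=(1+o(1))\,\eps^{-2}\|\widetilde w\cdot\nu\|_{L^2(\cQ')},\\
\|\nabla W\|_{L^2(Q_{2L})}&=(1+o(1))\,\eps^{-1}\|\nabla\widetilde w\|_{L^2(\cQ)}.
\end{align*}

Let $\Psi$ be a test field with $\|\Psi\|_*\le1$, and let $\psi$ be its inverse transform, extended by zero. This field is divergence free and vanishes on $\Gamma$ and at time $t$. After a mollification in time, $e^{-\gamma t'/\eps}\psi(t')$ may be used in the weak form of \eqref{rem}. The result is
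\begin{multline*}
\iint_{\cQ}\Big(-\widetilde w\cdot\partial_t\psi+\frac\gamma\eps\widetilde w\cdot\psi+(\eps\nabla\widetilde w-\widetilde w\otimes u^a-u^a\otimes\widetilde w):\nabla\psi\Big)\\
=\int_\Omega w(0)\cdot\psi(0)+\iint_{\cQ}\Big(\widetilde F\cdot\psi-\widetilde G:\nabla\psi-(w\cdot\nabla\widetilde w)\cdot\psi\Big).
\end{multline*}
Divide by $\eps^3$ and change variables. On $Q_{2L}$ we have $u^a=\bar u+o(1)$ by \eqref{adm}, while the matrices of Section \ref{coord} are $I+o(1)$ and have derivatives $o(1)$. By \eqref{Poin}, the left side is therefore $\Lambda(W,\Psi)+o(1)\|\nabla W\|_{L^2(Q_{2L})}$. The nonlinear term is at most
\[
C\eps^{-3/2}\|w\|_{L^\infty(0,t;L^2)}\,\|\nabla W\|_{L^2(Q_{2L})}\,\|\Psi\|_{L^2L^\infty}\le Cc_1\|\nabla W\|_{L^2(Q_{2L})}.
\]
The other three terms are at most $C\eps^{-3/2}E_\cQ$. Here $E_\cQ$ is defined like $E$ with all norms restricted to $\cQ$, the initial term being present only if $\cQ$ reaches time $0$. If $c_1$ and $\eps$ are small in terms of $\eta$, Lemma \ref{l:local} now gives
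\begin{equation}\label{box}
\|\widetilde w\cdot\nu\|_{L^2(\cQ')}\le3\eta\eps\|\nabla\widetilde w\|_{L^2(\cQ)}+C\eps^{1/2}E_\cQ.
\end{equation}

Let $S_0$ run through $L\mathbb Z\cap[0,S_1]$, and let $y_0$ run through a maximal $\frac12\eps L$-separated subset of $\Gamma_-$. For small $\eps$ the sets $\cQ'$ cover $(0,t)\times\{z<H\eps\}$, and the overlap of the sets $\cQ$ is bounded by an absolute constant. Also $\sum E_\cQ^2\le CE^2$, by Minkowski's inequality in the case of $\widetilde F$. Summing the squares of \eqref{box}, we find
\[
\|\widetilde w\cdot\nu\|_{L^2((0,t)\times\{z<H\eps\})}\le C_0\eta\eps D(t)+C\eps^{1/2}E,
\]
where $C_0$ is absolute. Take $\eta=1/(4C_0C_1)$; this fixes $L$ and $c_1$. Then \eqref{split} yields \eqref{goal} on $[0,t_*]$ with $\delta_0=3/4$.

By \eqref{concl}, $2\mathcal Y\le Ce^{2\gamma t_1/\eps}E^2\le Cc_*^2\eps^3$ on $[0,t_*]$. If $c_*$ is small, this is strictly less than $c_1^2\eps^3$. The continuity of $\mathcal Y$ then forces $t_*=t_1$, and \eqref{stab} follows.
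\end{proof}

\begin{Remark}
Proposition \ref{p:stab} does not use \eqref{C}. If $R_{\max}<R_c$, any admissible first-order approximation with $E=O(\eps^2)$, however it is obtained, has error $O(\eps^2)$ in $L^\infty L^2$ and $O(\eps^{3/2})$ in $L^2H^1$ on the whole of $[0,T]$.
\end{Remark}

\subsection{Proof of Theorem \ref{t:main}}

We take $\gamma=0$ and $t_1=T$.

For (iii) use $u^a=u^a_0$. By \eqref{res0} the residual is the sum of a term $F=O(\eps)$ and a term bounded by $Ce^{-a_0z/(2\eps)}$. By Hardy's inequality, the $H^{-1}$ norm of the latter is at most $C\|ze^{-a_0z/(2\eps)}\|_2\le C\eps^{3/2}$. It can thus be written as $\dv G$ with $\|G\|_2\le C\eps^{3/2}$. Finally, $w(0)=-\varphi^0(0)$ is $O(\eps^{1/2})$ in $L^2$, and it is zero if $b|_{t=0}=0$. Case (a) of Proposition \ref{p:stab} gives (iii).

For (i) and (ii) put $M=N+6$. The form of the correctors gives
\begin{equation}\label{tail}
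\|u^a_M-u^a_N\|_{L^\infty L^\infty}+\eps^{1/2}\|u^a_M-u^a_N\|_{L^\infty H^1}\le C\eps^{N+1}.
\end{equation}
With $u^a=u^a_M$ and $G=0$, estimate \eqref{resN} gives $E\le d+C\eps^M$. Case (b) of Proposition \ref{p:stab} and \eqref{tail} prove (ii).

For (i), let $u^\eps$ be the smooth solution from \eqref{C}. By the standard theory \cite{Temam}, it continues as a smooth solution while its $H^1$ norm is bounded, and it agrees with every Leray--Hopf solution during that time. Let $w=u^\eps-u^a_M$. Then $w(0)=0$, and what we have just proved gives $\int_0^T\|\nabla w\|_2^2\le C\eps^{2M-1}$. The fields $u^a_M$ and $\partial_tu^a_M$ are $O(\eps^{-1})$ in $W^{1,\infty}$. Moreover $F=O(\eps^M)$ and $\partial_tF=O(\eps^{M-1})$.

Let $A=-\mathbb P\Delta$ be the Stokes operator. Test \eqref{rem} with $Aw$ and use $\|w\cdot\nabla w\|_2\le C\|\nabla w\|_2^{3/2}\|Aw\|_2^{1/2}$ to obtain
\[
\frac d{dt}\|\nabla w\|_2^2+\eps\|Aw\|_2^2\le C\eps^{-3}\big(\|\nabla w\|_2^2+\|\nabla w\|_2^6\big)+C\eps^{2M-1}.
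\]
As long as $\|\nabla w\|_2\le1$, integration in time gives
\[
\|\nabla w(t)\|_2^2+\eps\int_0^t\|Aw\|_2^2\le C\eps^{2M-4}.
\]
For small $\eps$ this bound therefore persists, and the solution stays smooth, up to time $T$. The equation then gives $\|\partial_tw\|_{L^2L^2}\le C\eps^{M-5/2}$.

Now differentiate \eqref{rem} in time and test with $\partial_tw$. The new nonlinear term is bounded by $C\|\nabla w\|_2\|\partial_tw\|_2^{1/2}\|\nabla\partial_tw\|_2^{3/2}$, so
\[
\frac d{dt}\|\partial_tw\|_2^2\le C\eps^{-3}\big(\|\partial_tw\|_2^2+\|\nabla w\|_2^2\big)+C\eps^{2M-2}.
\]
Since $\partial_tw(0)=\mathbb PF(0)$, we get $\|\partial_tw\|_{L^\infty L^2}\le C\eps^{M-4}$. Solving \eqref{rem} for $\eps Aw$ and using Young's inequality once more gives
\[
\|w\|_{L^\infty H^2}\le C\eps^{M-5}=C\eps^{N+1}.
\]
Together with \eqref{tail} and the embedding $H^2\subset L^\infty$, this proves \eqref{main1}. \qed

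\section{Instability Above the Threshold}\label{s:instab}

\subsection{Bounds on the critical Reynolds number}

Multiplying \eqref{OSn} by $-\bar\phi$, integrating, and taking real parts gives
\begin{equation}\label{Orr}
\re\lambda\,\|\nabla_k\phi\|^2+\|\Delta_k\phi\|^2\le kr\int_0^\infty e^{-Z}|\phi||\phi'|\,dZ.
\end{equation}
In particular $\re\lambda\le r/2$. Since $|\phi|\le Z^{1/2}\|\phi'\|$ and $|\phi'|\le Z^{1/2}\|\phi''\|$, the right side is at most $kr\|\phi'\|\|\phi''\|$. On the other hand,
\[
\|\Delta_k\phi\|^2\ge\|\phi''\|^2+2k^2\|\phi'\|^2\ge2\sqrt2\,k\|\phi'\|\|\phi''\|.
\]
Hence $R_c\ge2\sqrt2$. It is clear that $R_c\le R_c^+$.

The next proposition shows that $R_c^+$ is finite. Its modes are Tollmien--Schlichting waves, whose formal asymptotics for this profile go back to \cite{HR}. For layers without the suction term they were constructed rigorously by Grenier, Guo, and Nguyen \cite{GGN}. We follow the familiar plan of combining a slow and a fast mode and applying Rouch\'e's theorem, as in \cite{LYZ}, and we use Rayleigh's weight $1/|U''|$, as in \cite{GMM}. The proof is short because here this weight is $e^Z$, which also makes the sum of the viscous and suction terms symmetric.

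\begin{Proposition}\label{p:TS}
For every sufficiently large $r$, problem \eqref{OSn} has an eigenvalue with $\re\lambda>0$ for some $k>0$.
\end{Proposition}

\begin{proof}
Let $\kappa$ be a large constant, fixed in Step 4, and put
\[
r=\delta^{-4},\qquad k=\kappa\delta,\qquad\lambda=-ikrc,\qquad c=\delta s,\qquad s=\kappa+\frac{\varsigma}{\kappa},
\]
where $\varsigma$ ranges over the disc $|\varsigma-e^{i\pi/4}|\le\frac12$. Then $\im c\ge\delta/(5\kappa)$ and $\re\lambda=kr\im c>0$. In Steps 1--3, constants may depend on $\kappa$, and $o(1)$ refers to $\delta\to0$, uniformly in $\varsigma$. With $U=1-e^{-Z}$ and $\omega=\Delta_k\phi$, equation \eqref{OSn} reads
\[
\mathcal A\phi:=(U-c)\omega+e^{-Z}\phi+\frac{i\delta^3}\kappa(\omega''+\omega'-k^2\omega)=0.
\]

\emph{Step 1: an auxiliary problem.} Let $\mathcal H=L^2(\R_+,e^ZdZ)$. For $F\in\mathcal H$, consider $\mathcal A\phi=F$ with $\phi(0)=\omega(0)=0$. We regard $\omega$, with $\omega,\omega'\in\mathcal H$, as the unknown, and $\phi=\Delta_k^{-1}\omega$ as the Dirichlet solution. Since $e^Z(\omega''+\omega')=(e^Z\omega')'$ and $\int\phi\bar\omega=-\|\nabla_k\phi\|^2$ is real,
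\[
-\im\int_0^\infty e^Z\bar\omega\,\mathcal A\phi\,dZ=\im c\,\|\omega\|_{\mathcal H}^2+\frac{\delta^3}\kappa\big(\|\omega'\|_{\mathcal H}^2+k^2\|\omega\|_{\mathcal H}^2\big).
\]
The Lax--Milgram theorem gives a unique solution, which depends holomorphically on $c$ and satisfies
\begin{equation}\label{aux}
|\phi'(0)|=\Big|\int_0^\infty e^{-kZ}\omega\,dZ\Big|\le\|\omega\|_{\mathcal H}\le C\delta^{-1}\|F\|_{\mathcal H}.
\end{equation}

\emph{Step 2: the slow and fast modes.} Put $\xi=e^{-Z}/(1-c)$ and $h=1-\xi=(U-c)/(1-c)$. Then $\im h<0$, so the principal branch of $\log h$ is holomorphic in $c$, and $|h|\ge(\delta+U)/C$. Define
\[
\phi_s=e^{-kZ}\big(h+k\xi-kh\log h\big).
\]
Using $h'=\xi=-\xi'$, one computes
\begin{gather*}
\omega_s:=\Delta_k\phi_s=-e^{-kZ}\xi\Big((1+2k)\big(1-2k-k\log h\big)+\frac{k\xi}h\Big),\\
(U-c)\omega_s+e^{-Z}\phi_s=2k^2(1-c)e^{-kZ}\xi h\,(2+\log h).
\end{gather*}
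The last expression is $O(\delta^2e^{-Z})$, and $|\partial_Z^j\omega_s|\le Ce^{-Z}(1+\delta|h|^{-1-j})$ for $j\le2$. Hence
\[
\|\mathcal A\phi_s\|_{\mathcal H}\le C\delta^2+C\delta^4\big\|e^{-Z}|h|^{-3}\big\|_{\mathcal H}\le C\delta^{3/2}.
\]
At the wall,
\[
\phi_s(0)=\delta(\kappa-s+o(1)),\qquad\phi_s'(0)=1+o(1),\qquad\omega_s(0)=O(1).
\]

Let $\Xi(y)$ be the decaying function on $y\geq0$ with $\Xi''(y)=\Ai\big((i\kappa)^{1/3}(y-s)\big)$, where $i^{1/3}=e^{i\pi/6}$. It decays, together with its derivatives, faster than any exponential, and $(y-s)\Xi''+i\kappa^{-1}\Xi''''=0$. Put $\phi_f=\delta\,\Xi(Z/\delta)$. The terms of order one in $\mathcal A\phi_f$ cancel by this equation. Since $U-Z=O(Z^2)$, the remaining terms are $O(\delta e^{-Z/\delta})$. Thus $\|\mathcal A\phi_f\|_{\mathcal H}\le C\delta^{3/2}$.

\emph{Step 3: an exact solution.} Set
\[
\phi=\delta^{-1}\phi_s(0)\,\phi_f-\Xi(0)\,\phi_s+\phi_*,
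\]
where $\phi_*$ is the solution from Step 1 that makes $\mathcal A\phi=0$. Then $\phi\in H^2(\R_+)$ and $\phi(0)=0$. By \eqref{aux}, $\phi_*'(0)=O(\delta^{1/2})$. Therefore $\phi'(0)$ is a holomorphic function of $\varsigma$, and
\begin{equation}\label{disp}
\phi'(0)=(\kappa-s)\,\Xi'(0)-\Xi(0)+o(1).
\end{equation}
Moreover $\delta\,\omega(0)=(\kappa-s)\Xi''(0)+o(1)$. This is nonzero for small $\delta$, because $s\ne\kappa$ and the zeros of $\Ai$ are real, while $\zeta_0:=-(i\kappa)^{1/3}s$ has argument close to $-5\pi/6$. So $\phi\not\equiv0$.

\emph{Step 4: the dispersion relation.} Let $A_1(\zeta)=\int_\zeta^{+\infty}\Ai$ and $A_2(\zeta)=\int_\zeta^{+\infty}A_1$. We use the classical asymptotic formula \cite[Appendix]{DR}
\[
A_j(\zeta)\sim\frac1{2\sqrt\pi}\,\zeta^{-(2j+1)/4}e^{-\frac23\zeta^{3/2}}\qquad(|\zeta|\to\infty,\ j=1,2),
\]
which holds uniformly in closed subsectors of $|\arg\zeta|<\pi$. As $\kappa\to\infty$, it shows that $\Xi'(0)\neq0$ and that, uniformly in $\varsigma$,
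\[
-\frac{\Xi(0)}{\Xi'(0)}=(i\kappa)^{-1/3}\frac{A_2(\zeta_0)}{A_1(\zeta_0)}\sim(i\kappa)^{-1/3}\zeta_0^{-1/2}\sim\frac{e^{i\pi/4}}\kappa.
\]
Fix $\kappa$ so large that $|\kappa\,\Xi(0)/\Xi'(0)+e^{i\pi/4}|\le\frac18$ on the disc. For all small $\delta$, \eqref{disp} then gives
\[
\Big|\frac{\kappa\,\phi'(0)}{\Xi'(0)}-\big(e^{i\pi/4}-\varsigma\big)\Big|\le\frac14.
\]
By Rouch\'e's theorem, $\phi'(0)$ vanishes at some point of the disc. At that point $\phi$ is an eigenfunction.
\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}}

The bounds on $R_c$ and $R_c^+$ have been proved. For the rest we add a growing wave packet to the expansion, in the spirit of \cite{Grenier,DG}, and control the error by Proposition \ref{p:stab}.

Let $\gamma_*$ be the supremum of $\re\lambda$ over all eigenvalues of all frozen profiles. It is positive because $R_{\max}>R_c^+$, and finite by \eqref{Orr}. Put
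\[
m=2M+1,\qquad\delta=\frac{\sigma\gamma_*}{8m},\qquad\gamma=\gamma_*+\delta,
\]
so that \eqref{S} holds. Choose a point $(t_0,y_0)$, a wave vector $k$, and an eigenpair $(\lambda,\phi)$ of \eqref{OS} with $\gamma_0:=\re\lambda>\gamma_*-\delta$. Then $t_0>0$, since $b|_{t=0}=0$.

We first complete $\phi$ to a velocity mode. Let $\mathcal M=\lambda+ik\cdot\bar u-a\partial_Z-\Delta_k$ and $k^\perp=(k_2,-k_1,0)$. By the Lax--Milgram theorem there is $\tau\in H^1_0(\R_+)$ with $i|k|^2\mathcal M\tau=-(k^\perp\cdot\bar u')\phi$. Put
\[
P=-|k|^{-2}\big(\mathcal M\phi'-i(k\cdot\bar u')\phi\big),\qquad\mathsf e=e^{\lambda S+ik\cdot Y}.
\]
The equation $\cO\phi=0$ says that $\mathcal M\phi+P'=0$. Consequently the field
\[
\mathsf e\,\big(i|k|^{-2}\phi'k+i\tau k^\perp+\phi\,e_3\big)=\curl\curl\big(|k|^{-2}\mathsf e\,\phi\,e_3\big)+\curl(\mathsf e\,\tau e_3),
\]
with pressure $\mathsf eP$, solves the NSE with unit viscosity linearized at $\bar u$, and it vanishes on $Z=0$. The functions $\phi$, $\tau$, $P$ and their derivatives decay exponentially. Indeed, the coefficients of their equations converge exponentially as $Z\to\infty$, and the limiting equations have no imaginary characteristic roots.

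Let $\ell=\eps^{-\sigma}$ and $S_*=m\gamma_0^{-1}\log(1/\eps)$, and let $S=(t-t_0)/\eps$. Take a cutoff $\chi_\ell(X)=\chi_1(X/\ell)$, equal to $1$ for $|X|\le\ell$ and to $0$ for $|X|\ge2\ell$. Define
\[
W^p=\ell^{-1}\re\Big(\curl\curl\big(|k|^{-2}\chi_\ell\mathsf e\,\phi\,e_3\big)+\curl(\chi_\ell\mathsf e\,\tau e_3)\Big),\qquad P^p=\ell^{-1}\re(\chi_\ell\mathsf eP).
\]
Let $w^p$ be the inverse transform \eqref{Piola} of $W^p$, and let $\pi^p(t,\Phi(\eps X))=P^p(S,X)$. The field $w^p$ is divergence free and vanishes on $\Gamma$. Each derivative of $W^p$ and $P^p$ is $O(\ell^{-1}e^{\gamma_0S}e^{-cZ})$, and so has norm $O(e^{\gamma_0S})$ in $L^2(\R^3_+)$.

Let $\vartheta(S)$ be a fixed smooth step, translated so that it increases from $0$ to $1$ on $[-S_*,-S_*+1]$. For small $\eps$ we have $\eps S_*<t_0$. Set
\[
u^a=u^a_m+\vartheta w^p,\qquad p^a=p^a_m+\vartheta\pi^p,\qquad f^\eps=\cN(u^a_m,p^a_m)+\eps^{-1}\vartheta'(S)\,w^p.
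\]
On the support of $\vartheta'$ we have $e^{\gamma_0S}\le C\eps^m$. Together with \eqref{resN}, this gives
\[
\|f^\eps-f\|_{C^M}\le C\eps^{m-M}+C\ell^{-1}\eps^{m-M-1}=o(\eps^M).
\]
Also $u^a(0)=u_0$. The family $u^a$ is admissible on $[0,t_0]$, because there
\[
|w^p|\le C\ell^{-1},\qquad|\nabla w^p|\le C\ell^{-1}\eps^{-1}e^{-cz/\eps}\le C\ell^{-1}\eps z^{-2}.
\]

The residual $F=f^\eps-\cN(u^a,p^a)$ vanishes for $S\le-S_*$. For $-S_*\le S\le0$ we estimate $\eps F$ in $L^2(dX)$. The terms containing $\vartheta'$ cancel, and three kinds of terms remain.
\begin{itemize}
\item The terms with a derivative on $\chi_\ell$ are $O(\ell^{-1}e^{\gamma_0S})$.
\item On the support of the packet, $u^a_m-\bar u$ and its $X$-gradient are $O(\eps(\ell+S_*))$, and the matrices of Section \ref{coord} differ from $I$ by $O(\eps\ell)$, with derivatives $O(\eps)$. These errors contribute $O(\eps\ell\,e^{\gamma_0S})$, and $\eps\ell\le\ell^{-1}$ because $\sigma<1/2$.
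\item The quadratic term is $O(\ell^{-1}e^{2\gamma_0S})$.
\end{itemize}
Since $0<\gamma-\gamma_0<2\delta$ and $e^{2\delta S_*}\le\eps^{-\sigma/2}$, we obtain, with $t_1=t_0$ and $G=0$,
\[
e^{\gamma t_0/\eps}E\le C\eps^{3/2}\ell^{-1}\int_{-S_*}^0e^{(\gamma_0-\gamma)S}\,dS\le C\eps^{3/2+\sigma/2}\log(1/\eps).
\]
Case (b) of Proposition \ref{p:stab} therefore applies, and it gives
\[
\|(u^\eps-u^a_m-w^p)(t_0)\|_2=o(\eps^{3/2}).
\]

Let $\Omega_\eps\subset\Omega$ be the image of $\{|Y|<\ell/2,\ 0<Z<1\}$. Its volume is at most $C\eps^3\ell^2$. On this set the third component of $W^p$ at $S=0$ is $\ell^{-1}\re(\phi\,e^{ik\cdot Y})$, and $\phi\not\equiv0$ on $(0,1)$ by uniqueness for ordinary differential equations. Hence
\[
\|(u^\eps-u^a_m)(t_0)\|_{L^2(\Omega_\eps)}\ge c\,\eps^{3/2},\qquad\text{and so}\qquad\|(u^\eps-u^a_m)(t_0)\|_\infty\ge c\,\ell^{-1}=c\,\eps^\sigma.
\]
Finally, in the uniform norm $u^a_m-u^a_N=O(\eps^2)$ for $N\ge1$ and $u^a_m-u^a_0=O(\eps)$. The theorem follows. \qed

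\end{document}
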